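# Oscillatory patterns in reaction-diffusion systems with memory of arbitrary duration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how memory in the transport of reacting species affects the patterns near a Hopf instability, without assuming that the memory is short. We derive a complex Ginzburg-Landau equation for any number of species and any dimension, and for kernels that include exponentials, power laws of infinite mean, and fractional sub- and superdiffusion. We prove, with an explicit error bound, that this equation approximates the full non-Markovian dynamics whenever the Hopf instability is the primary one. Memory enters only through the Laplace transform of the kernel at the Hopf frequency. For the Brusselator with memory in both species, we give explicit conditions for the Hopf instability to be primary. We also show that exponential activator memory generically cannot produce a primary wave instability of finite wave number, whereas non-exponential memory can. The results contain the short-memory theory of Torabi and Davidsen as a limit, correct a sign in it, and establish when memory can drive the amplitude equation across the Benjamin-Feir line.

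## I. Introduction

Transport is Markovian only when the degrees of freedom left out of its description relax instantly. Otherwise their elimination makes the flux depend on past gradients [1,2]. Such memory appears in heat conduction at finite speed [3] and in anomalous diffusion, where it decays as a power law and has no characteristic time [4].

Reaction-diffusion systems close to the onset of oscillations are described by the complex Ginzburg-Landau equation (CGLE). Its two coefficients decide between uniform oscillations, spiral waves and turbulence [5,6]. Torabi and Davidsen [7] showed that memory shifts one of these coefficients, and proposed this as a way to control patterns. Their derivation is formal. It treats an exponential kernel in the inhibitor only, to first order in the memory time. They left activator memory open, noting that it might make the critical wave number nonzero.

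Formal amplitude equations have also been obtained for subdiffusion [8] and for Lévy flights [9]. Oscillatory instabilities of short waves are known for correlated random walks and hyperbolic models with one relaxation time per species [10–13]. Proofs that an amplitude equation describes the original system exist for Markovian problems [14,15], including the Hopf instability of reaction-diffusion systems [16]. They have been extended to spatially nonlocal [17] and quasilinear [18] equations. All of these proofs concern equations that are local in time, and we know of none for general memory. Two obstacles arise. A heavy tail prevents the noncritical modes from decaying exponentially, and a bounded kernel removes the smoothing effect of diffusion.

Here we overcome both. Let $\hat D(\lambda)$ be the Laplace transform of the matrix of kernels, $\omega_0$ the Hopf frequency, and $U_L,U_R$ the critical eigenvectors of the kinetics. We prove that the CGLE holds with the diffusion coefficient

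$$d=U_L\hat D(i\omega_0)U_R, \tag{1}$$

and with its other coefficients unchanged. At a distance $\epsilon^2$ from onset the pattern has amplitude $\epsilon$, and the error is $o(\epsilon)$ over times of order $\epsilon^{-2}$. For every mixture of exponential kernels, however heavy its tail, the error is $O(\epsilon^2)$, as in the Markovian theory. From [14–16] we take the strategy of estimating a residual and using the nonresonance of quadratic terms. The new step replaces semigroup estimates by a causal filter in time and by bounds that follow from the passivity of the transport.

Section II introduces the systems and kernels. Section III identifies the first instability. Section IV derives the CGLE, and Section V proves its validity. Section VI examines the control of patterns, and Section VII summarizes.

## II. Reaction-diffusion systems with general memory

Let $u(\mathbf r,t)$ be the vector of deviations from a uniform steady state. We consider

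$$\partial_tu=f(u;\mu)+\mathcal D\nabla^2u,\qquad t>0. \tag{2}$$

The kinetics is real analytic near the origin, with $f(0;\mu)=0$ and

$$f=L_0u+\mu L_1u+N_2(u,u)+N_3(u,u,u)+O(\mu^2|u|+|\mu||u|^2+|u|^4),$$

where $N_2,N_3$ are symmetric multilinear forms. The matrix $L_0$ has simple eigenvalues $\pm i\omega_0$ with $\omega_0>0$, and its other eigenvalues have negative real part. The right and left eigenvectors for $i\omega_0$ are normalized by $U_LU_R=1$.

With $*$ denoting convolution over $[0,t]$, the memory operator is

$$\mathcal Dy=D_0*y+J*y+\partial_t(M*y). \tag{3}$$

All three kernels are real matrices. Here $D_0$ is a finite measure on $[0,\infty)$, $J$ has bounded variation and tends to zero, and $M$ is integrable. The transform $\hat D=\hat D_0+\hat J+\lambda\hat M$ is analytic for $\operatorname{Re}\lambda>0$ and continuous up to the imaginary axis, except possibly at $\lambda=0$. We assume that the transport is passive:

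$$\operatorname{Re}\,[\bar y\cdot\hat D(\lambda)y]\ge0\quad\text{for all complex }y\text{ and }\operatorname{Re}\lambda>0. \tag{4}$$

Without cross diffusion, $\hat D=\operatorname{diag}(D_j\hat{\mathcal K}_j)$ with $D_j>0$. Two families of kernels are of particular interest. The first consists of the *relaxation kernels*

$$\hat{\mathcal K}_j(\lambda)=\int\frac{\rho_j(d\tau)}{1+\lambda\tau},\qquad \tau_j=\int\tau\,\rho_j(d\tau), \tag{5}$$

where $\rho_j$ is a probability measure on $[0,\infty)$ and the mean memory time $\tau_j$ may be infinite. They include normal diffusion, the exponential kernel of [7], stretched exponentials and integrable power laws. For them $J=M=0$.

The second consists of the *fractional kernels* $\hat{\mathcal K}=\lambda^{1-\alpha}$, $0<\alpha<2$, for which the mean square displacement grows as $t^\alpha$. They take the form (3) after splitting the power law at $t=1$. Both families satisfy (4).

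Passivity makes (2) well posed. For absolutely continuous $y$ it gives $\operatorname{Re}\int_0^t\bar y\cdot\mathcal Dy\,dt'\ge0$. For smooth $y$ of compact support this follows from Plancherel's theorem. The general case follows by mollifying $y\mathbf 1_{[0,t]}$, whose image under $\mathcal D$ is locally integrable.

Now let $y=S_k(t)y_0$ solve $\dot y=-y-k^2\mathcal Dy$. After one integration this is a linear Volterra equation with a locally integrable kernel, so it has a unique, absolutely continuous solution [19]. Multiplying by $\bar y$ gives $|y(t)|^2+2\int_0^t|y|^2dt'\le|y_0|^2$. Hence, uniformly in $k$ and $\operatorname{Re}\lambda>0$,

$$|S_k(t)|\le1,\qquad \int_0^\infty|S_k|^2dt\le C,\qquad |\hat S_k(\lambda)|\le1. \tag{6}$$

The last bound follows from (4) and $\hat S_k=(\lambda+1+k^2\hat D)^{-1}$. Throughout, $C$ denotes constants that may change from line to line.

Let $S$ act as $S_k$ on modes of wave number $k$. Then (2) reads $u=Su(0)+S*(u+f(u))$. The Sobolev space $H^s$ in $n$ dimensions is a Banach algebra for $s>n/2$. The contraction principle therefore gives a unique solution, continuous in $H^s$, which can be continued as long as its norm remains small.

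## III. Linear stability analysis

For a Jacobian $L$, the growth rates of the modes are the zeros of the determinant of

$$\Delta(\lambda,k)=\lambda-L+k^2\hat D(\lambda).$$

Take $L=L_0$, with characteristic polynomial $\chi$. The adjugate of $i\omega_0-L_0$ is $\chi'(i\omega_0)U_RU_L$. Near $(i\omega_0,0)$ we therefore have

$$\det\Delta=\chi'(i\omega_0)\left[\lambda-i\omega_0+dk^2+o(|\lambda-i\omega_0|+k^2)\right], \tag{7}$$

with $d$ given by (1). We call the Hopf instability *primary* if two conditions hold at $\mu=0$:

1) $\operatorname{Re}d>0$.

2) $\Delta^{-1}$ exists for $\operatorname{Re}\lambda>0$, $k\ge0$, and is bounded outside every neighborhood of the two points $(\pm i\omega_0,0)$.

These say that long waves are damped and that no other mode is critical, even as $k\to\infty$.

By the first condition, $|\lambda-i\omega_0|+k^2\le C|\lambda-i\omega_0+dk^2|$ for $\operatorname{Re}\lambda\ge0$. With (7) and the second condition, this bounds $|\Delta^{-1}|$ by $C|\lambda+1|^2/|\lambda^2+\omega_0^2|$. The identity $\Delta^{-1}=[1+\Delta^{-1}(1+L_0)]\hat S_k$ improves the bound to

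$$|\Delta^{-1}(\lambda,k)|\le C\,\frac{|\lambda+1|^2}{|\lambda^2+\omega_0^2|}\,|\hat S_k(\lambda)|,\qquad \operatorname{Re}\lambda>0,\ k\ge0. \tag{8}$$

This is the only consequence of the two conditions that Section V uses.

We now test the conditions on the Brusselator with memory in both species,

$$\begin{aligned}\partial_tU&=A-(B+1)U+U^2V+D_U\,\mathcal K_U*\nabla^2U,\\ \partial_tV&=BU-U^2V+D_V\,\mathcal K_V*\nabla^2V.\end{aligned} \tag{9}$$

Both kernels are relaxation kernels, with $\tau_U<\infty$ and no restriction on $\rho_V$. Put $Z_j=\lambda+k^2D_j\hat{\mathcal K}_j$. At the steady state $(A,B/A)$,

$$\det\Delta=(Z_V+A^2)\Psi,\qquad \Psi=Z_U+1-B+\frac{A^2B}{Z_V+A^2}.$$

For $\operatorname{Re}\lambda\ge0$ we have $|Z_V+A^2|\ge A^2$, and Cramer's rule gives $|\Delta^{-1}|\le C(1+1/|\Psi|)$. Three thresholds will appear:

$$B_H=1+A^2,\qquad B_T=\left(1+A\sqrt{D_U/D_V}\right)^2,\qquad B_M=1+1/\tau_U. \tag{10}$$

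The first two are the Markovian Hopf and Turing thresholds. The mode $k=0$ does not feel the memory, and it is stable below $B_H$ and unstable above. Since $\hat{\mathcal K}_j(0)=1$, the value $\Psi(0,k)$ does not feel it either. This value is positive for all $k$ if $B<B_T$. If $B>B_T$ it is negative for some $k$, and then $\Psi$ has a positive zero.

For $\lambda\ne0$ with $\operatorname{Re}\lambda\ge0$, define

$$\xi_j=k^2D_j\int\frac{\rho_j(d\tau)}{|1+\lambda\tau|^2},\qquad \zeta_j=k^2D_j\int\frac{\tau\,\rho_j(d\tau)}{|1+\lambda\tau|^2},\qquad \kappa=\frac{A^2B}{|Z_V+A^2|^2}.$$

Then $Z_j=\lambda+\xi_j+\bar\lambda\zeta_j$. Since $|1+\lambda\tau|$ increases with $\tau$, Chebyshev's integral inequality gives $\zeta_U\le\tau_U\xi_U$. With $I=1-\zeta_U-\kappa(1-\zeta_V)$ we find

$$\operatorname{Im}\Psi=I\operatorname{Im}\lambda,\qquad \operatorname{Re}\Psi\ge\operatorname{Re}\lambda+1-B+\xi_U+\kappa(A^2+\xi_V). \tag{11}$$

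For real $\lambda>0$ we also have $\partial_\lambda\Psi=I$. Setting $m=\min(A^2,1/\tau_U)$, we obtain

$$\operatorname{Re}\Psi+mI\ge(1+m-B)+(1-m\tau_U)\xi_U+\kappa(\xi_V+m\zeta_V). \tag{12}$$

Suppose $B\le1+m=\min(B_H,B_M)$ and $k>0$. The right side of (12) is then positive, so $I>0$ at every zero of $\Psi$. This excludes nonreal zeros, which have $I=0$. If also $B<B_T$, it excludes real zeros, because $\Psi(0,k)>0$ forces $\partial_\lambda\Psi\le0$ at the smallest one. Thus no mode with $k>0$ has $\operatorname{Re}\lambda\ge0$.

Next let $B=B_H<\min(B_T,B_M)$, so that $m=A^2$ and $m\tau_U<1$. Here $\omega_0=A$, $U_R=(1,-1+i/A)^{\mathsf T}$ and $U_L=\frac12(1-iA,-iA)$. Equation (1) becomes

$$d=\tfrac12\left[(1-iA)D_U\hat{\mathcal K}_U(iA)+(1+iA)D_V\hat{\mathcal K}_V(iA)\right]. \tag{13}$$

Evaluating $\xi_j,\zeta_j$ at $\lambda=iA$, $k=1$ gives $2\operatorname{Re}d=\xi_U-A^2\zeta_U+\xi_V+A^2\zeta_V>0$. This is the first condition.

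For the second, take a sequence $(\lambda,k)$ along which $\Psi\to0$. By (11), $\operatorname{Re}\lambda$ is bounded. Suppose that $|\operatorname{Im}\lambda|\to\infty$ along a subsequence. Then $I\to0$, and (12) forces $\xi_U$, $\zeta_U$ and $\kappa\zeta_V$ to zero. Hence $\kappa\to1$ and $\zeta_V\to0$. But then $|\operatorname{Im}Z_V|=|(1-\zeta_V)\operatorname{Im}\lambda|\to\infty$, so $\kappa\to0$, a contradiction.

Thus $\lambda$ is bounded. So is $k$, because $Z_U$ is bounded and $\hat{\mathcal K}_U$ is continuous and nonzero on the closed half plane. Every limit point is a zero of $\Psi$, hence equal to $(\pm iA,0)$. We have shown the following.

**Result 1.** *The steady state of (9) has no mode with $\operatorname{Re}\lambda\ge0$ for $B<\min(B_H,B_T,B_M)$. If $B_H<B_T$ and $A^2\tau_U<1$, the Hopf instability is primary, whatever the shape of the two relaxation kernels and however long the inhibitor memory.*

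To see that this threshold is sharp, let $\mathcal K_U$ be exponential. Put $v_j^2=D_j\int\rho_j(d\tau)/\tau\in(0,\infty]$, so that $v_j$ is the propagation speed of species $j$. Assume $v_U\ne v_V$, and set $\lambda=iv_Uk+z$ with $\operatorname{Re}z>0$ and $k\to\infty$. Then $Z_U\to2z+1/\tau_U$.

The integrand of $\lambda\hat{\mathcal K}_V$ lies in the first quadrant, has modulus at most $1/\tau$, and tends to $1/\tau$. If $v_V<\infty$, dominated convergence gives $Z_V/\lambda\to1-v_V^2/v_U^2\ne0$. If $v_V=\infty$, Fatou's lemma gives $|Z_V/\lambda|\to\infty$. In both cases $\Psi\to2z+B_M-B$, locally uniformly by Vitali's theorem. By Hurwitz's theorem, all sufficiently short waves grow when $B>B_M$.

The outcome changes if part of the activator diffuses normally, $\rho_U(\{0\})>0$. Suppose that $B_H<B_T$ and $\operatorname{Re}d<0$. By (7) and the implicit function theorem, long waves grow at $B_H$. By Rouché's theorem some still grow slightly below $B_H$.

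At a zero with $\operatorname{Re}\lambda\ge0$, (11) gives $\rho_U(\{0\})D_Uk^2\le B-1$. This bounds $k$, and then $\Psi=0$ bounds $\lambda$. The values $B\in[1,B_H]$ admitting such a zero therefore form a compact set, whose minimum satisfies $1<B_c<B_H$. At $B_c$ the zeros lie on the imaginary axis, since otherwise they would persist below $B_c$. They have $k\ne0$ because $B_c<B_H$, and $\lambda\ne0$ because $B_c<B_T$.

This case occurs. For $A=2$, $D_U=1$, $D_V=1/10$, $\rho_V=\delta_0$ and $\rho_U=\frac15\delta_0+\frac45\delta_{1/2}$, we have $B_H<B_T$ and $\operatorname{Re}d=-1/20$. The question about activator memory raised in [7] thus has two answers.

**Result 2.** *For exponential activator memory and $v_U\ne v_V$, the instability threshold is exactly $\min(B_H,B_T,B_M)$. No oscillatory mode with $0<k<\infty$ is critical there, and the instability at $B_M$ enters from $k=\infty$. If instead $\rho_U(\{0\})>0$, $B_H<B_T$ and $\operatorname{Re}d<0$, the first instability is a wave instability with $0<k<\infty$.*

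The instability at $B_M$ is of the short-wave type familiar from hyperbolic models [10,11].

One further class requires no condition on the kinetics. Let all species share one kernel, so that $\Delta=Z-L_0$ with $Z=\lambda+Dk^2\hat{\mathcal K}$. The inverse can become large only if $Z\to\pm i\omega_0$. In that case $\operatorname{Re}\lambda$ and $k^2\operatorname{Re}\hat{\mathcal K}$ tend to zero. For a fractional kernel, $\operatorname{Re}\hat{\mathcal K}\ge|\hat{\mathcal K}|\sin(\pi\alpha/2)$. For a relaxation kernel of finite mean, $\xi\to0$, hence $\zeta\to0$, and $\operatorname{Im}Z=(1-\zeta)\operatorname{Im}\lambda$. Either way $\lambda\to\pm i\omega_0$ and $k\to0$. Also $\operatorname{Re}d=D\operatorname{Re}\hat{\mathcal K}(i\omega_0)>0$. *With a common kernel of either type, the Hopf instability is always primary.*

## IV. Reductive perturbation method

We return to (2), set $\mu=\epsilon^2$, and introduce $\mathbf R=\epsilon\mathbf r$ and $T=\epsilon^2t$. Instead of expanding the kernel, we use its exact action on a modulated harmonic. For an integer $j\ne0$, define the oscillatory tail

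$$E_j(t)=\int_{(t,\infty)}e^{-ij\omega_0t'}\left[D_0(dt')+\big(J(t')+ij\omega_0M(t')\big)dt'\right].$$

It is bounded and tends to zero, as an integration by parts shows for the term containing $J$. Using $\partial_t(M*y)=My(0)+M*\dot y$ and $\phi(t)=\phi(0)+\int_0^t\dot\phi$, we obtain

$$\mathcal D(e^{ij\omega_0t}\phi)=e^{ij\omega_0t}\left[\hat D(ij\omega_0)\phi-E_j\phi(0)-E_j*\dot\phi\right]+M\phi(0)+M*(e^{ij\omega_0t}\dot\phi). \tag{14}$$

For now we keep only the first term. The others are estimated in Section V.

We expand $u=\epsilon u_1+\epsilon^2u_2+\epsilon^3u_3$ as in [5]. The first two orders are solved by

$$u_1=W(\mathbf R,T)U_Re^{i\omega_0t}+\text{c.c.},\qquad u_2=V_0|W|^2+\left(V_2W^2e^{2i\omega_0t}+\text{c.c.}\right),$$

where $V_0=-2L_0^{-1}N_2(U_R,\bar U_R)$ and $V_2=(2i\omega_0-L_0)^{-1}N_2(U_R,U_R)$. Transport first appears at third order:

$$\begin{aligned}(\partial_t-L_0)u_3={}&(L_1-\partial_T)u_1+\left[\hat D(i\omega_0)U_R\nabla_R^2W\,e^{i\omega_0t}+\text{c.c.}\right]\\&+2N_2(u_1,u_2)+N_3(u_1,u_1,u_1).\end{aligned} \tag{15}$$

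The matrix $ij\omega_0-L_0$ is invertible for $j\ne\pm1$. So (15) can be solved harmonic by harmonic exactly when $U_L$ annihilates the coefficient of $e^{i\omega_0t}$ on the right. This condition is the CGLE

$$\partial_TW=\lambda_1W+d\,\nabla_R^2W-g|W|^2W, \tag{16}$$

with $d$ given by (1), $\lambda_1=U_LL_1U_R$, and

$$g=-U_L\left[2N_2(U_R,V_0)+2N_2(\bar U_R,V_2)+3N_3(U_R,U_R,\bar U_R)\right].$$

Neither $\lambda_1$ nor $g$ depends on the memory.

## V. Error estimates

We now prove that (16) describes solutions of (2) when the Hopf instability is primary. Let $\mathbf R$ range over $\mathbb R^n$ or over a fixed periodic box. Fix $s>n/2$ and write $\|\cdot\|$ for the $H^s$ norm in $\mathbf R$, which controls the supremum norm.

Let $W\in C([0,T_0];H^{s+6})$ solve (16). We take real initial data

$$u(0)=\epsilon u_1(0)+\epsilon^2\psi, \tag{17}$$

with $\psi$ bounded in $H^{s+2}$ uniformly in $\epsilon$. Write $\|\cdot\|_2$ for the $L^2$ norm over $0<t<T_0/\epsilon^2$, with values in $H^s$ for fields. The error will be measured by

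$$\eta=\epsilon\left(1+\|E_1\|_2+\|J\|_2\right). \tag{18}$$

Since $E_1$ and $J$ are bounded and tend to zero, $\eta\to0$ as $\epsilon\to0$.

We first build an approximate solution with the exact initial value. Add the homogeneous solution $e^{L_0t}[\psi-u_2(0)]$ to $u_2$. It consists of harmonics $\pm1$ and an exponentially decaying part. The former add only harmonics $0,\pm2$ to (15), so the solvability condition is unchanged. Solve (15) with the decaying part omitted, and subtract $e^{-t}u_3(0)$ from the solution.

The sum $\tilde u=\epsilon u_1+\epsilon^2u_2+\epsilon^3u_3$ now equals $u(0)$ at $t=0$. Each term of $u_1,u_2,u_3$ is of one of two kinds. Either it is a harmonic whose envelope is bounded in $C^1([0,T_0];H^{s+2})$, or it decays exponentially in $H^{s+2}$ together with its time derivative.

By (14) and (15), the residual $f(\tilde u)+\epsilon^2\mathcal D\nabla_R^2\tilde u-\partial_t\tilde u$ has four parts, which we bound by Young's inequality.

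1) The terms in which $M$ multiplies an initial value add up to $r_1=\epsilon^2M(t)\nabla_R^2u(0)$. They satisfy $\int_0^\infty\|r_1\|dt\le C\epsilon^3$.

2) The action of $J$ on the zeroth harmonic is $r_0=\epsilon^4J*\phi_0$, where $\|\phi_0\|\le C$ and $\|\dot\phi_0\|\le C\epsilon^2$. Hence $r_0(0)=0$, $\|r_0\|_2\le C\epsilon\eta$ and $\|\dot r_0\|_2\le C\epsilon^3\eta$.

3) The terms of (14) containing $E_{\pm1}$ that come from $u_1$ have $\|\cdot\|_2$ norm at most $C\epsilon^3\|E_1\|_2$.

4) Every other term is either $O(\epsilon^4)$ uniformly in time, or $O(\epsilon^3)$ and exponentially decaying. Their $\|\cdot\|_2$ norm is $O(\epsilon^3)$.

The first part need not be square integrable, so we remove it by adding $u_*=S*r_1$ to $\tilde u$. By (6), $\sup_t\|u_*\|+\|u_*\|_2\le C\epsilon^3$. In the residual, $r_1$ is then replaced by $u_*+f(\tilde u+u_*)-f(\tilde u)$. Thus $u_a=\tilde u+u_*$ satisfies $\|u_a-\epsilon u_1\|\le C\epsilon^2$ and has residual $r_0+r$, with $\|r\|_2\le C\epsilon^2\eta$.

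The error $w=u-u_a$ obeys

$$\partial_tw=L_0w+\epsilon^2\mathcal D\nabla_R^2w+F,\qquad w(0)=0. \tag{19}$$

Let $t_*\le T_0/\epsilon^2$ be any time up to which $u$ exists and $\|w\|\le\epsilon$. On $[0,t_*]$, the algebra property of $H^s$ gives

$$F=N_2(2\epsilon u_1+w,w)+r_0+r+H,\qquad \|H\|\le C\epsilon^2\|w\|. \tag{20}$$

The quadratic term has size $\epsilon\|w\|$, which is too large for a direct estimate over times $\epsilon^{-2}$. We must use the fact that it is nonresonant.

For $\gamma>0$ introduce the norms

$$\|y\|_\gamma^2=\int_0^{t_*}e^{-2\gamma t}\|y\|^2dt,\qquad \|y\|_{\gamma,\infty}=\sup_{t\le t_*}e^{-\gamma t}\|y\|.$$

From here on, constants are independent of $\epsilon$, $\gamma$ and $t_*$.

Let a symbol $\Sigma(\lambda,k)$ be bounded and belong to the Hardy space of the half plane $\operatorname{Re}\lambda>\gamma$, with square integrable boundary values. By the Paley-Wiener theorem it defines a causal convolution on each Fourier mode. Plancherel's theorem and the Cauchy-Schwarz inequality, applied mode by mode, give

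$$\|\Sigma y\|_\gamma\le\sup_{k,\omega}|\Sigma|\,\|y\|_\gamma,\qquad \|\Sigma y\|_{\gamma,\infty}\le C\sup_k\Big(\int|\Sigma|^2d\omega\Big)^{1/2}\|y\|_\gamma, \tag{21}$$

where $\Sigma$ is evaluated at $\lambda=\gamma+i\omega$. By causality, only the values of $y$ on $[0,t_*]$ matter.

We extract the oscillating part of $w$ with the filter

$$h(\lambda)=\frac{(1+i\omega_0)^2}{2i\omega_0}\,\frac{\lambda+i\omega_0}{(\lambda+1)^2}.$$

It satisfies $h(i\omega_0)=1$ and $h(-i\omega_0)=0$. Consequently

$$h_0(\lambda)\equiv1-h(\lambda)-\overline{h(\bar\lambda)}=\frac{\lambda^2+\omega_0^2}{(\lambda+1)^2}.$$

Define $ae^{i\omega_0t}=hw$ and $b=h_0w$. Since $w$ is real,

$$w=ae^{i\omega_0t}+\bar ae^{-i\omega_0t}+b,\qquad a(0)=0. \tag{22}$$

The kernel of $h$ is integrable. Hence $\|a\|_\gamma\le C\|w\|_\gamma$, and $\|a\|+\|b\|\le C\epsilon$ on $[0,t_*]$.

Equation (19) says that $w=\Delta^{-1}F$. By (8),

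$$|h_0\Delta^{-1}|+|(\lambda-i\omega_0)h\Delta^{-1}|\le C|\hat S_k|,\qquad |h\Delta^{-1}|\le\frac C{|\lambda-i\omega_0|}. \tag{23}$$

The first two symbols map $F$ to $b$ and to $\dot ae^{i\omega_0t}$. From (6) and (21) we obtain

$$\|\dot a\|_\gamma+\|b\|_\gamma+\|b\|_{\gamma,\infty}\le C\|F\|_\gamma. \tag{24}$$

Suppose further that $e^{-i\omega_0t}F=\dot Y+P$ with $Y(0)=0$. Then

$$ae^{i\omega_0t}=(\lambda-i\omega_0)h\Delta^{-1}(e^{i\omega_0t}Y)+h\Delta^{-1}(e^{i\omega_0t}P),$$

and (21) and (23) give

$$\|a\|_\gamma\le C\left(\|Y\|_\gamma+\gamma^{-1}\|P\|_\gamma\right),\qquad \|a\|_{\gamma,\infty}\le C\left(\|Y\|_\gamma+\gamma^{-1/2}\|P\|_\gamma\right). \tag{25}$$

It remains to construct $Y$ and $P$. Put $X=\|w\|_\gamma+\eta$. By (20), $\|F\|_\gamma\le C\epsilon X$, so the left side of (24) is at most $C\epsilon X$. Insert (22) into (20) and write $a'=a+2\epsilon WU_R$. This gives

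$$F=\sum_{j=0,\pm2}q_je^{ij\omega_0t}+F',$$

$$q_2=\bar q_{-2}=N_2(a',a),\qquad q_0=N_2(a',\bar a)+N_2(\bar a',a)+r_0.$$

The remainder $F'$ contains $H$, $r$, and products of $b$ with factors of size $O(\epsilon)$. Hence $\|F'\|_\gamma\le C\epsilon^2X$. The $q_j$ vanish at $t=0$ and satisfy

$$\|q_j\|_\gamma\le C\epsilon X,\qquad \|\dot q_j\|_\gamma\le C\left(\epsilon\|\dot a\|_\gamma+\epsilon^3\|a\|_\gamma+\epsilon^3\eta\right)\le C\epsilon^2X.$$

Because $j=1$ does not occur, we can choose

$$Y=\sum_{j=0,\pm2}\frac{q_j\,e^{i(j-1)\omega_0t}}{i(j-1)\omega_0}.$$

Then $\|Y\|_\gamma\le C\epsilon X$. The function $P=e^{-i\omega_0t}F-\dot Y$ involves only $F'$ and the $\dot q_j$, so $\|P\|_\gamma\le C\epsilon^2X$.

Now take $\gamma=\sigma\epsilon^2$ with $\sigma\ge1$. Equations (22), (24) and (25) yield

$$\|w\|_\gamma\le C(\epsilon+\sigma^{-1})X,\qquad \|w\|_{\gamma,\infty}\le C\epsilon X.$$

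Fix $\sigma$ large and take $\epsilon$ small, so that $C(\epsilon+\sigma^{-1})\le1/2$. The first inequality gives $X\le2\eta$. The second then gives $\|w\|\le Ce^{\sigma T_0}\epsilon\eta$ on $[0,t_*]$. For small $\epsilon$ this is below $\epsilon/2$. By continuity $\|w\|$ never reaches $\epsilon$, and the solution extends to $T_0/\epsilon^2$. This proves our main result.

**Result 3.** *Let the memory satisfy (3) and (4), and let the Hopf instability be primary. Let $W\in C([0,T_0];H^{s+6})$ solve (16) with $d=U_L\hat D(i\omega_0)U_R$. For all sufficiently small $\epsilon$, the solution of (2) with $\mu=\epsilon^2$ and initial data (17) exists for $0\le t\le T_0/\epsilon^2$ and satisfies*

$$\sup_{\mathbf r,\;t\le T_0/\epsilon^2}\Big|u(\mathbf r,t)-\epsilon\left[W(\epsilon\mathbf r,\epsilon^2t)U_Re^{i\omega_0t}+\text{c.c.}\right]\Big|\le C\epsilon\eta, \tag{26}$$

*where $C$ is independent of $\epsilon$, and $\eta$ is given by (18) and tends to zero.*

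The rate is explicit for both families of kernels. A relaxation kernel is integrable and decreasing for $t>0$, so its oscillatory tail is at most $\min(1,2\mathcal K(t)/\omega_0)$. This is square integrable on $(0,\infty)$. The error is therefore $O(\epsilon^2)$ even when the mean memory time is infinite. This order cannot be improved in general, since it is the size of $\epsilon^2u_2$.

For a fractional kernel, $|E_1|+|J|\le C(1+t)^{\alpha-2}$. The error is $O(\epsilon^2)$ for $\alpha<3/2$, $O(\epsilon^2|\ln\epsilon|^{1/2})$ for $\alpha=3/2$, and $O(\epsilon^{5-2\alpha})$ for $3/2<\alpha<2$.

Estimate (26) also locates spiral cores. It gives $\epsilon^{-1}e^{-i\omega_0t}U_Lu=W+O(\eta)$. Along any closed curve on which $|W|$ exceeds this error, $U_Lu$ and $W$ have the same winding number.

## VI. Control of patterns by memory

If $\operatorname{Re}\lambda_1>0$ and $\operatorname{Re}g>0$, rescaling (16) gives

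$$\partial_tW=W+(1+ic_1)\nabla^2W-(1+ic_2)|W|^2W,$$

with $c_1=\operatorname{Im}d/\operatorname{Re}d$ and $c_2=\operatorname{Im}g/\operatorname{Re}g$. Uniform oscillations are unstable to long waves beyond the Benjamin-Feir line, that is, for $1+c_1c_2<0$ [5,6]. Memory changes only $c_1$, and we can now determine by how much.

If all species share one kernel, then $d=D\hat{\mathcal K}(i\omega_0)$ for any kinetics. Normal diffusion gives $c_1=0$, while

$$c_1=-\omega_0\tau\quad\text{(exponential)},\qquad c_1=\cot(\pi\alpha/2)\quad\text{(fractional)}.$$

Every real value of $c_1$ is attained in this way, and by Section III the Hopf instability remains primary throughout.

For the Brusselator we assume $B_H<B_T$ and set $\mu=(B-B_H)/B_H$. The memory-independent coefficients have their classical values [5],

$$\lambda_1=\frac{1+A^2}2,\qquad \operatorname{Re}g=\frac{2+A^2}{2A^2},\qquad c_2=\frac{4-7A^2+4A^4}{3A(2+A^2)}>0.$$

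In the setting of [7], the activator diffuses normally and the inhibitor has an exponential kernel. Results 1 and 3 then apply for every $\tau_V$, and (13) gives

$$c_1=-A\,\frac{D_U(1+A^2\tau_V^2)-D_V+D_V\tau_V}{D_U(1+A^2\tau_V^2)+D_V+A^2D_V\tau_V}. \tag{27}$$

Dropping the terms in $\tau_V^2$ reproduces Eq. (28) of [7], except that $A^2D_V\tau_V$ carries a minus sign there. The plus sign is also the one implied by the characteristic equation (16) of that paper.

For the parameters used there, $A=1.9$, $D_U=1$, $D_V=0.7$ and $\tau_V=1/3.5$, formula (27) gives $c_1\approx-0.56$ instead of $-0.97$. The Benjamin-Feir line is reached at $\tau_V\approx0.86$, whereas the formula of [7] would put it at $0.30$. The direction of the shift reported in [7] is thus confirmed, but its size changes considerably.

We can also optimize over all inhibitor relaxation kernels, keeping the activator Markovian. Put $p=1+Ac_2$ and $q=A-c_2$. From (13),

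$$2(\operatorname{Re}d)(1+c_1c_2)=D_U(1-Ac_2)+D_V\int\frac{p+qA\tau}{1+A^2\tau^2}\,\rho_V(d\tau).$$

The infimum of the integrand over $\tau\ge0$ is $\frac12\big(p-\sqrt{p^2+q_-^2}\big)$, where $q_-=\min(q,0)$. Hence *inhibitor memory alone can give $1+c_1c_2<0$ if and only if*

$$2D_U(Ac_2-1)+D_V\left(\sqrt{p^2+q_-^2}-p\right)>0, \tag{28}$$

*and in that case an exponential kernel suffices.*

Since

$$1-Ac_2=\frac{2+10A^2-4A^4}{3(2+A^2)},\qquad q=\frac{13A^2-A^4-4}{3A(2+A^2)},$$

condition (28) fails for all diffusion coefficients when

$$\tfrac12\left(13-\sqrt{153}\right)\le A^2\le\tfrac14\left(5+\sqrt{33}\right).$$

This interval contains $0.57\le A\le1.63$.

Activator memory removes the obstruction. Take both kernels exponential, and let $\tau_U\uparrow A^{-2}$ and $\tau_V\to\infty$. By Result 1 the Hopf instability stays primary. By (13), $d\to-iAD_U/2$ with $\operatorname{Re}d>0$, so $c_1\to-\infty$. By continuity, *memory in both species attains every $c_1$ below the Markovian value.* Since $c_2>0$, the Benjamin-Feir unstable region can be reached for every $A$.

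## VII. Summary and discussion

We proved that the CGLE governs a primary Hopf instability under passive memory ranging from subdiffusive to nearly ballistic transport. Kernels with the same transform at the Hopf frequency give the same patterns to leading order. A short-memory expansion amounts to replacing $\hat D(i\omega_0)$ by a Taylor polynomial about $\lambda=0$. That step is unnecessary, and it is impossible when the mean memory time is infinite.

In the Brusselator the two species play different roles. With a normally diffusing activator, no inhibitor relaxation kernel changes the first instability. Activator memory leaves a primary Hopf instability in place as long as $A^2\tau_U<1$. Beyond this bound, the shape of the kernel decides what happens first.

The approximation holds for any fixed length of the slow time, and the admissible distance from onset depends on the kernel. It does not assert stability of patterns for all times, and our statements about the Benjamin-Feir line refer to the amplitude equation. We report no simulations, and we do not assess the direct simulation in [7], which was made at a finite distance from onset. As in that work, memory acts only on the transport, so models in which reactions modify the kernel [11] are not covered. Amplitude equations at the Turing threshold, and at the wave instability of Result 2, remain to be justified for general memory.
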